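# Cusp forms for geometrically finite locally symmetric spaces of infinite volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a real simple linear connected Lie group of real rank one; the Cayley hyperbolic plane is not excluded. For every discrete subgroup $\Gamma$ with nonempty ordinary set $\Omega$, we determine the part of $L^2(\Gamma\backslash G)$ which is cuspidal along $\Omega$. It is generated by the discrete series and by the stable invariant distributions on the limit set. If $\Gamma$ is geometrically finite, we determine the closure of the space of Schwartz cusp forms. Here each cusp imposes a finite-dimensional condition on the stable distributions. An example shows that this condition is needed even at cusps of smaller rank. The closure was previously known for convex-cocompact groups outside the Cayley case.

## 1 Introduction

**1.1** Let $G$ be a real simple linear connected Lie group of real rank one, with symmetric space $X=G/K$ and boundary $\partial X=G/P$, $P=MAN$. Let $\Gamma\subset G$ be a discrete subgroup with limit set $\Lambda$ and *nonempty* ordinary set $\Omega=\partial X\smallsetminus\Lambda$. Let $(\phi,V_\phi)$ be a finite-dimensional unitary representation of $\Gamma$. We abbreviate $L^2=L^2(\Gamma\backslash G,\phi)$.

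**1.2** The constant term of a function $f$ along $\Omega$ is
$$f^\Omega(g,y)=\int_Nf(gny)\,dn\qquad(gP\in\Omega,\ y\in G).$$
If $\Gamma$ is geometrically finite, there is also a constant term $f^Q$ along each cusp $Q$. For such groups, Becker [Be] defined a Schwartz space $\mathscr C\subset L^2$. Its subspace ${}^\circ\mathscr C$ of cusp forms is given by the vanishing of all constant terms. Omitting the left derivatives from the seminorms gives the larger spaces $\mathscr C_{weak}$ and ${}^\circ\mathscr C_{weak}$.

Two subspaces of $L^2$ will occur. The first, $L^2_{ds}$, is the sum of the discrete series subrepresentations. The second, $L^2_U$, is generated by the square-integrable matrix coefficients of *stable* distributions. These are invariant distribution vectors $T$ of principal series $\pi^{\sigma,\lambda}$, $\lambda\ge0$, such that $T$ and its Knapp–Stein transform both vanish on $\Omega$.

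**1.3** The main theorem of [Be], conjectured by Olbrich [Ol], states that
$$\overline{{}^\circ\mathscr C}=L^2_{ds}\oplus L^2_U\quad\text{if $\Gamma$ is convex-cocompact and }X\ne\mathbb OH^2.\tag{1.1}$$
For trivial $\Gamma$ this goes back to Harish-Chandra. The proof of (1.1) rests on the Plancherel theorem of Bunke–Olbrich [BO1], and both restrictions come from there. I know of no later extension of (1.1). In the presence of cusps, related results were obtained

- by Lax–Phillips [LP], who gave translation representations for functions on real hyperbolic manifolds;
- by Bunke–Olbrich [BO2], who continued the Eisenstein series meromorphically for $X\neq\mathbb OH^2$, under assumptions on the cusps and on $\phi$;
- by Li [Li], Ballmann–Polymerakis [BP] and Kelmer–Khalil–Sarkar [KKS], on small eigenvalues, the essential spectrum and the strong spectral gap, respectively.

**1.4** Our first result needs no finiteness assumption. Let $L^2_\Omega$ be the orthogonal complement of the incomplete theta series attached to $\Omega$ (Definition 2.3.3). This is the $L^2$-version of the condition $f^\Omega=0$.

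**Theorem 2.5.2.** *For every discrete $\Gamma$ with $\Omega\neq\varnothing$, we have $L^2_\Omega=L^2_{ds}\oplus L^2_U$.*

**1.5** Let $\Gamma$ now be torsion-free and geometrically finite. To a stable distribution $T$ and a cusp $Q$ we attach a vector $\mu_Q(T)\in(V_\sigma\otimes V_\phi)^{\Gamma\cap Q}$, its *mass*. Let $p_Q$ be the orthogonal projection of $V_\phi$ onto $V_\phi^{\Gamma\cap Q}$. Let ${}^\circ L^2_U\subset L^2_U$ be generated by those $T$ which satisfy, at every cusp,
$$p_Q\,\mu_Q(T)=0\quad\text{if }\lambda>0,\qquad\qquad\mu_Q(T)=0\quad\text{if }\lambda=0.\tag{1.2}$$

**Theorem 3.5.1.** *For every torsion-free geometrically finite $\Gamma$ with $\Omega\ne\varnothing$,*
$$\overline{{}^\circ\mathscr C}=\overline{{}^\circ\mathscr C_{weak}}=L^2_{ds}\oplus{}^\circ L^2_U .$$

There is no restriction on $X$, on the cusps or on $\phi$. Without cusps we obtain (1.1), now also for the Cayley plane. The first equality was conjectured in [Be, §3.6.10].

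**1.6** It is asserted in [Be, §3.7.8] for real hyperbolic spaces, and conjectured there in general, that $f^\Omega=0$ implies $f^Q=0$ at cusps of smaller rank. Proposition 3.6.1 is a counterexample. So (1.2) cannot be dropped at such cusps.

**1.7** We use neither Eisenstein series nor a Plancherel formula for $\Gamma\backslash G$, and we do not describe the continuous spectrum. The main step towards Theorem 2.5.2 is Proposition 2.3.4: profiles moving out to $\Omega$ become orthogonal to $L^2_\Omega$. Schwartz functions are then produced by a resolvent construction which only uses the amenability of the cusp groups.

Several ingredients are borrowed.

- The dual transform, its decay and Lemma 2.4.1 are from [Be].
- Outgoing profiles are in the spirit of [LP] and of the radiation fields of [SB].
- The use of generalised eigenfunctions follows [Ber] and [BO1].
- Lemma 2.4.3 is an indicial argument of the kind used in [BO1] and [Ma].
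- Lemma 2.2.1 is Wallach's argument [Wa2].
- Lemma 3.2.1 is an estimate of Combes–Thomas type.

## 2 Groups with nonempty ordinary set

### 2.1 Geometric preparations

We fix the coordinates in which all estimates will be made.

Write $A=\{a_h\mid h>0\}$, where $\operatorname{Ad}(a_h)$ acts by $h$ and $h^2$ on the root spaces of $\mathfrak n=\mathfrak n_1\oplus\mathfrak n_2$. Put $2\rho=\dim\mathfrak n_1+2\dim\mathfrak n_2$ and $x^h=a_hxa_h^{-1}$. Let $|\cdot|$ be the Cygan norm on $N$. It is $M$-invariant, $|x^h|=h|x|$, and $d(x,y)=|x^{-1}y|$ is a metric.

Let $w\in K$ represent the nontrivial Weyl element and put $\infty=eP$. We identify $N$ with $\partial X\smallsetminus\{\infty\}$ by $x\mapsto xwP$. With $\|g\|=e^{\operatorname{dist}(eK,gK)}$, we have
$$\|na_hk\|\asymp\frac{(1+h+|n|)^2}{h},\qquad dg=h^{-2\rho}\,dn\,\frac{dh}h\,dk.\tag{2.1}$$
For homogeneous $Z\in\mathcal U(\mathfrak n)$, let $\deg Z$ be its $A$-weight. Let $D_Z$ be the corresponding left-invariant operator on $N$, acting on the variable $n$ of $na_hk$.

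Write $xw\in\kappa(x)a_{q(x)}N$ with $\kappa(x)\in K$. Then $q(x)\asymp(1+|x|)^2$, $q(x)>q(e)=1$ for $x\ne e$, and $\kappa(e)=w$. In the coordinates $k=\kappa(x)m$, the Haar measure of $K$ is $q(x)^{-2\rho}dx\,dm$. For $x\neq e$ we have the Bruhat decomposition
$$xw=\bar n(x)\,m(x)\,a_{q_0(x)}\,n(x).\tag{2.2}$$
Here $m(x^t)=m(x)$, $q_0(x^t)=t^2q_0(x)$ and $\bar n(x^t)=a_t\bar n(x)a_t^{-1}$. Hence, as $|x|\to\infty$,
$$\kappa(x)=m(x)+O(|x|^{-1}),\qquad q(x)=q_0(x)\big(1+O(|x|^{-1})\big).\tag{2.3}$$

Let $G(\Omega)=\{g\mid gP\in\Omega\}$. Let $\mathcal U_\Gamma$ be the family of open subsets of $X$ which are relatively compact in $X\cup\Omega$. Put $\Pi F(g)=\sum_{\gamma\in\Gamma}\phi(\gamma)F(\gamma^{-1}g)$. By proper discontinuity, $\Pi$ is $L^2$-bounded on the functions supported over a fixed $U\in\mathcal U_\Gamma$. In local statements about $\Omega$ we may conjugate $\Gamma$ by an element of $K$, and so assume that the points in question lie in $N$.

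### 2.2 Some definitions and known results

A smooth function $f$ is *Schwartz along $\Omega$* if
$$\sup_{gK\in U}\|g\|^\rho(1+\log\|g\|)^l\,|L_{Y_1}R_{Y_2}f(g)|<\infty\tag{2.4}$$
for all $U\in\mathcal U_\Gamma$, $l\ge0$ and $Y_1,Y_2\in\mathcal U(\mathfrak g)$. It is *weakly Schwartz along $\Omega$* if this holds for $Y_1=1$. In that case $f^\Omega$ converges absolutely and $f^\Omega(g,a_h)=o(h^\rho)$ as $h\to\infty$ [Be, §2.3.3].

For $\sigma\in\hat M$ and $\lambda\in\mathbb C$, the principal series $H^{\sigma,\lambda}$ consists of the functions with $v(gma_hn)=h^{\lambda-\rho}\sigma(m)^{-1}v(g)$. The subscripts $\infty$ and $-\infty$ denote smooth and distribution vectors. For $T\in H^{\sigma,\lambda}_{-\infty}\otimes V_\phi$ and $v\in H^{\tilde\sigma,-\lambda}_\infty$, put $c_{T,v}(g)=\langle T,v(g^{-1}\cdot)\rangle$. The pairing is integration over any cell $gNw$ which contains the support of one of its arguments. Set
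$$Jv(g)=\int_Nv(gxw)\,dx\quad(\operatorname{Re}\lambda>0),\qquad JT(g)=\int_NT(gxw)\,dx\quad(gP\notin\operatorname{supp}T).$$

We use the following facts.

**(R1)** ([Kn], [Wa1].) An irreducible unitary representation outside the discrete series is a quotient of some $H^{\tilde\sigma,-\lambda}$, and the quotient map is continuous on smooth vectors. Either $\lambda\in i\mathbb R$, and it is a tempered direct summand, or $0<\lambda\le\rho$.

For $\operatorname{Re}\lambda>0$, $H^{\sigma,\lambda}$ has a unique irreducible submodule and $H^{\tilde\sigma,-\lambda}$ has a unique irreducible quotient $\pi_{\sigma,\lambda}$. Neither is tempered. For $\lambda>0$, $\pi_{\sigma,\lambda}$ is unitary if and only if $\sigma$ is Weyl-invariant and the Knapp–Stein Hermitian form $B_\lambda$ is semidefinite. This form depends continuously on $\lambda>0$. Unitary principal series contain no discrete series.

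**(R2)** ([HC], [Be, §2.8.1].) A given $K$-type occurs in only finitely many discrete series representations. The matrix coefficient of a smooth and a $K$-finite vector of such a representation is a Schwartz cusp form on $G$.

**(R3)** (Gelfand–Kostyuchenko, see [Ber].) Let $\int^\oplus N_\pi\hat\otimes V_\pi\,d\pi$ be a closed invariant subspace of $L^2$, with orthogonal projection $p$. For almost all $\pi$ there are continuous $G$-maps $\mathcal F_\pi\colon C_c^\infty(\Gamma\backslash G,\phi)\to N_\pi\hat\otimes V_\pi$ with dense image such that $(\mathcal F_\pi f)_\pi$ represents $pf$.

In particular, $\sum_j\|pf_j\|^2<\infty$ implies $\mathcal F_\pi f_j\to0$ for almost all $\pi$. Suppose that $v\mapsto[v]\in V_\pi$ is a quotient map as in (R1), and $0\ne\xi\in N_\pi$. Then there is a nonzero $\Gamma$-invariant $T_\xi$ with
$$(c_{T_\xi,v},f)=(\xi\otimes[v],\mathcal F_\pi f).$$

**(R4)** ([CHH].) An irreducible unitary representation is tempered if and only if it is weakly contained in $L^2(G)$. The norm of convolution by a Schwartz function on $L^2(G)$ is bounded by a continuous Schwartz seminorm.

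**Lemma 2.2.1.** *Let $V$ be the Harish-Chandra module of an irreducible tempered representation. Let $v\mapsto F_v$ be a $(\mathfrak g,K)$-map from $V$ to $C^\infty(N\backslash G,V_\phi)$. If $F_v(a_h)=o(h^\rho)$ as $h\to\infty$ for all $v$, then $F=0$.*

*Proof.* The map $\ell(v)=F_v(e)$ factors through the finite-dimensional space $V/\mathfrak nV$. Moreover $F_v(a_h)=\ell(a_h\cdot v)$, where $A$ acts on this space by exponentiating the action of $\mathfrak a$. Suppose $\ell\ne0$. The growth condition then shows that $V/\mathfrak nV$ has an exponent $h^{\rho-\lambda}$ with $\operatorname{Re}\lambda>0$. By Frobenius reciprocity, $V$ embeds into some $H^{\sigma,\lambda}$, which contradicts (R1). So $\ell=0$, and $F_v$ vanishes on $NAK$. ∎

### 2.3 The dual transform

In this section we define $L^2_\Omega$ and prove the estimate on which Theorem 2.5.2 rests.

**Definition 2.3.1.** Let $\mathcal D$ be the space of $\psi\in C_c^\infty(G(\Omega)/N\times K,V_\phi)$ with $\int_0^\infty\psi(ga_h,k)h^\rho\frac{dh}h=0$ for all $g,k$. For $\psi\in\mathcal D$, set
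$$R^*\psi(g)=\int_K\psi(gk,k)\,dk .$$

The function $R^*\psi$ is supported over a compact family of horospheres based in $\Omega$, hence over some $U\in\mathcal U_\Gamma$. If $f$ is weakly Schwartz along $\Omega$, Fubini's theorem gives
$$\int_G(f,R^*\psi)\,dg=\int_K\int_{G/N}\big(f^\Omega(g,k^{-1}),\psi(g,k)\big)\,dg\,dk.\tag{2.5}$$

**Lemma 2.3.2.** *The space $R^*\mathcal D$ is stable under right translations, and $R^*\psi(g)=O(\|g\|^{-\rho-1/2})$. In particular, $R^*\psi$ is square-integrable.*

*Proof.* For $y\in G$, write $yk\in k'a'N$. Then $k\mapsto k'$ is a diffeomorphism of $K$, and substituting it in $R^*\psi(gy)$ gives the first assertion.

By a partition of unity on $\Omega$, we may assume that $\psi$ is supported over $N$. Write $\psi(nwa_s^{-1}m,k)=s^\rho\psi_0(n,s,m,k)$, so that $\int\psi_0\frac{ds}s=0$. Since $na_h\kappa(x)m\in nx^hwa_{hq(x)}^{-1}mN$,
$$R^*\psi(na_hk)=h^\rho\int_N\int_Mq(x)^{-\rho}\,\psi_0\big(nx^h,\,hq(x),\,m,\,k^{-1}\kappa(x)m\big)\,dm\,dx.\tag{2.6}$$
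This vanishes unless $n$ and $h$ are bounded. For small $h$, the integrand is supported where $|x|\asymp h^{-1/2}$, and the integral of $q^{-\rho}$ over that region is bounded.

By (2.3), replacing $nx^h$, $q$, $\kappa(x)$ by $n$, $q_0$, $m(x)$ changes the integral by $O(h^{1/2})$. The resulting integral is zero: in homogeneous polar coordinates on $N$, its radial part is $\int\psi_0\frac{ds}s$. ∎

**Definition 2.3.3.** Let $L^2_\Omega$ be the orthogonal complement of $\Pi R^*\mathcal D$ in $L^2$. We denote the orthogonal projection onto it by $p$.

This space is $G$-invariant. By (2.5), it contains every $f\in L^2$ which is weakly Schwartz along $\Omega$ and satisfies $f^\Omega=0$.

Let $O$ be open and relatively compact in $\Omega\cap N$. Put $\mathcal L=L^2(O\times\mathbb R_+\times K,\,dn\frac{dh}hdk;\,V_\phi)$. For $\Phi\in\mathcal L$ and $t>0$, define
$$\Phi^t(na_hk)=h^\rho\,\Phi(n,h/t,k)\qquad(n\in O,\ h\le1),$$
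and extend by zero. By (2.1), $\|\Phi^t\|_{L^2(G)}\le\|\Phi\|$.

**Proposition 2.3.4.** *For every $\Phi\in\mathcal L$, we have $\|p\,\Pi\Phi^t\|\to0$ as $t\to0$.*

*Proof.* The functions $\Phi$ with this property form a closed subspace $\mathcal L_0$, which is stable under dilations of $h$.

Fix a nonzero $\eta\in C_c^\infty(\mathbb R_+)$ with $\int\eta\frac{ds}s=0$, and an isotypic component $E\subset C^\infty(K)$. For $\theta\in C_c^\infty(O,V_\phi)$ and $\beta\in E$, let $\psi^t\in\mathcal D$ correspond to $\psi_0=\theta(n)\eta(s/t)\beta(km^{-1})$. By (2.6),
$$R^*\psi^t(na_hk)=h^\rho\int_Nq(x)^{-\rho}\,\theta(nx^h)\,\eta(hq(x)/t)\,\beta(k^{-1}\kappa(x))\,dx.$$
On the support of the integrand, $h\le Ct$ and $|x^h|\le C(ht)^{1/2}$. The integral of $q^{-\rho}|\eta(hq/t)|$ is bounded. So replacing $\theta(nx^h)$ by $\theta(n)$ causes an error $O(h^\rho(ht)^{1/2})$ on $\{h\le Ct\}$. This error has $L^2$-norm $O(t)$.

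Since $p\,\Pi R^*\psi^t=0$, the space $\mathcal L_0$ contains $\theta(n)\,(B(h)\beta)(k^{-1})$, where
$$B(h)=\int_Nq(x)^{-\rho}\,\eta(hq(x))\,R_{\kappa(x)}\,dx\in\operatorname{End}(E).$$
As in Lemma 2.3.2, $B(h)=O(h^{1/2})$, and $B(h)=0$ for large $h$. Thus $\hat B(z)=\int B(h)h^z\frac{dh}h$ is holomorphic for $\operatorname{Re}z>-\frac12$. For $z>0$,
$$\hat B(z)=\hat\eta(z)\int_Nq(x)^{-\rho-z}R_{\kappa(x)}\,dx .$$
The last integral, divided by $\int q^{-\rho-z}dx$, tends to $R_w$ as $z\to+\infty$. Hence $\det\hat B$ is not identically zero, and $\hat B$ is invertible almost everywhere on $i\mathbb R$.

By Plancherel's theorem on $\mathbb R_+$, the dilates of the functions $B(\cdot)\beta$ span a dense subspace of $L^2(\mathbb R_+,E)$. As $\theta$ and $E$ are arbitrary, $\mathcal L_0=\mathcal L$. ∎

### 2.4 Invariant distributions supported on the limit set

Let $\operatorname{Re}\lambda\ge0$, and let $T\in H^{\sigma,\lambda}_{-\infty}\otimes V_\phi$ be supported in $\Lambda$. Then $JT$ is a smooth function on $G(\Omega)$.

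**Lemma 2.4.1.** *Let $v\in H^{\tilde\sigma,-\lambda}_\infty$.*

1. *For $n\in\Omega\cap N$, the function $h^{-\rho-\lambda}c_{T,v}(na_hk)$ extends smoothly to $h=0$, with value $\langle JT(nw),v(k^{-1}w^2)\rangle$. It is real analytic in $h$ if $v$ is $K$-finite.*
2. *If $\operatorname{Re}\lambda>0$ or $JT=0$, then $c_{T,v}$ is Schwartz along $\Omega$.*
3. *If $\operatorname{Re}\lambda>0$, then $c_{T,v}^\Omega(g,y)=\langle JT(g),Jv(y^{-1})\rangle$.*

*Proof.* For $g\in G(\Omega)$, the distribution $x\mapsto T(gxw)$ has compact support, and
$$c_{T,v}(ga_tk)=t^{-\rho-\lambda}\int_N\langle T(gxw),v(k^{-1}x^{1/t}w)\rangle\,dx.\tag{2.7}$$
Here $\log x^{1/t}$ is a polynomial in $1/t$. Taking $g=nw$ and $t=1/h$ gives (1).

Formula (2.7) also gives $c_{T,v}=O(\|g\|^{-\rho-\operatorname{Re}\lambda})$ over every $U\in\mathcal U_\Gamma$. The exponent improves by $1$ if $JT=0$. Since $L_{Y_1}R_{Y_2}c_{T,v}=c_{Y_1T,Y_2v}$ and $J$ commutes with $Y_1$, we get (2).

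For (3), integrate $c_{T,v}(gny)=\int\langle T(gxw),v(y^{-1}n^{-1}xw)\rangle dx$ over $n$. The integrals of $v$ and of its $x$-derivatives converge absolutely, so the two integrations can be interchanged. ∎

**Definition 2.4.2.** For $\lambda\ge0$, let $U^d_\Lambda(\sigma_\lambda,\phi)$ be the space of $\Gamma$-invariant $T$ supported in $\Lambda$ such that $JT=0$ on $G(\Omega)$ and $c_{T,v}\in L^2$ for all $K$-finite $v$. Let $L^2_U$ be the closed span of these $c_{T,v}$, for all $\sigma$ and all $\lambda\geq0$.

*Remark.* If $\Gamma$ is convex-cocompact, square-integrability follows from Lemma 2.4.1. So $L^2_U$ is then the space of [BO1] and [Be]. In general, the $c_{T,v}$ span a unitary, hence semisimple, quotient of $H^{\tilde\sigma,-\lambda}$. By (R1), $L^2_U$ is orthogonal to $L^2_{ds}$, and $c_{T,v}$ is a smooth vector of $L^2$ for every smooth $v$.

**Lemma 2.4.3.** *Fix $\tau\in\hat K$. Suppose that $JT=0$ on $G(\Omega)$ and that $c_{T,v}\ne0$ for some $v$ of type $\tau$. Then $\lambda$ is real, and $(\sigma,\lambda)$ belongs to a finite set depending only on $\tau$.*

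*Proof.* Since $\tilde\sigma\subset\tau|_M$, there are finitely many $\sigma$. By Lemma 2.4.1,
$$c_{T,v}(na_hk)=\sum_{j\ge1}h^{\rho+\lambda+j}u_j(n,k)\qquad(n\in\Omega\cap N,\ h\text{ small}).$$
As $c_{T,v}$ is real analytic and nonzero, some $u_j$ is nonzero. Take $j$ minimal.

The Casimir element has the form $H^2-2\rho H+\mathcal C_M+\sum Z_iY_i$. Here $H$ generates $A$, $\mathcal C_M$ is the Casimir element of $M$, and $Z_i\in\mathfrak n_1\cup\mathfrak n_2$. It acts on $H^{\tilde\sigma,-\lambda}$ by $\lambda^2-\rho^2+c_\sigma$, where $c_\sigma\in\mathbb R$ is the eigenvalue of $\mathcal C_M$. At the point $na_h$, the operator $R_{Z_i}$ equals $hD_{Z_i}$ or $h^2D_{Z_i}$. Comparing the terms of lowest order in the Casimir equation for $R_kc_{T,v}$, we obtain
$$\big((\lambda+j)^2+\mathcal C_M\big)u_j=(\lambda^2+c_\sigma)u_j,$$
with $\mathcal C_M$ acting on $k$ from the left.

The functions $u_j(n,\cdot)$ lie in one isotypic component of $C^\infty(K)$. So $2j\lambda+j^2$ belongs to a finite set of real numbers. Since $j\ge1$ and $\operatorname{Re}\lambda\ge0$, the lemma follows. ∎

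### 2.5 The decomposition of the cuspidal part

We apply (R3) to the subspace $L^2_\Omega$.

**Proposition 2.5.1.** *For almost all $\pi$ outside the discrete series and all $0\ne\xi\in N_\pi$, the distribution $T=T_\xi$ is supported in $\Lambda$, and $JT=0$ on $G(\Omega)$.*

*Proof.* Cover $\Omega$ by countably many sets $O$ as in Section 2.3. Consider the profiles $\Phi=\theta(n)\eta(h)\beta(k)$. Here $\theta$ and $\eta$ run through countable dense subsets of $C_c^\infty(O,V_\phi)$ and $C_c^\infty(\mathbb R_+,\mathbb R)$, and $\beta$ runs through a Dirac sequence on $K$.

By Proposition 2.3.4, there are $t_j\to0$ with $\sum_j\|p\,\Pi\Phi^{t_j}\|^2<\infty$. Put $v_\beta=\int\beta(k)\,v(k^{-1}\cdot)\,dk$. By (R3), for almost all $\pi$, all $\xi$ and all smooth $v$,
$$\int_0^\infty h^{-\rho}\eta(h/t_j)\int_N\big(c_{T,v_\beta}(na_h),\theta(n)\big)\,dn\,\frac{dh}h\longrightarrow0.\tag{2.8}$$

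*Step 1: $T$ vanishes on $\Omega$.* Write $T_N(x)=T(xw)$. If $v$ has compact support in the cell $N\subset\partial X$, then
$$h^{\lambda-\rho}c_{T,v}(na_h)=\int_N\langle T_N(nx^h),v(xw)\rangle\,dx.$$
As $h\to0$, this converges to $\langle T_N(n),e_v\rangle$ in the sense of distributions, where $e_v=\int v(xw)\,dx$. For $\beta$ of small support, $v_\beta$ is also supported in the cell. So the left side of (2.8) is
$$t_j^{-\lambda}\Big(\hat\eta(-\lambda)\int_N\big(\langle T_N,e_{v_\beta}\rangle,\theta\big)\,dn+o(1)\Big).$$
We have $|t_j^{-\lambda}|\ge1$, and we can choose $\eta$ with $\hat\eta(-\lambda)\ne0$. The vectors $e_{v_\beta}$ span $V_{\tilde\sigma}$. Hence $T$ vanishes on $O$.

*Step 2: $JT=0$ if $\lambda\in i\mathbb R$.* Lemma 2.4.1 now applies. The left side of (2.8) is
$$t_j^{\lambda}\Big(\hat\eta(\lambda)\int_N\big(\langle JT(nw),v_\beta(w^2)\rangle,\theta(n)\big)\,dn+o(1)\Big).$$
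Since $|t_j^\lambda|=1$, we conclude as before.

*Step 3: $JT=0$ if $\lambda>0$.* Let $\psi\in\mathcal D$, and let $\chi_j\in C_c^\infty(G,[0,1])$ equal $1$ on $\{\|g\|\le2^j\}$. By Lemma 2.3.2,
$$\|p\,\Pi(\chi_jR^*\psi)\|=\|p\,\Pi((1-\chi_j)R^*\psi)\|=O(2^{-j/2}).$$
Use (R3) for $\psi$ in a countable dense subset of $\mathcal D$. By Lemma 2.4.1 and dominated convergence, $\int_G(c_{T,v},R^*\psi)\,dg=0$ for almost all $\pi$. By continuity of (2.5) in $\psi$, this holds for all $\psi\in\mathcal D$.

It follows from (2.5) that $h^\rho c^\Omega_{T,v}(ga_h,k)$ does not depend on $h$. By Lemma 2.4.1 (3), it equals $h^{-\lambda}\langle JT(g),Jv(k^{-1})\rangle$. So it vanishes. As $Jv(e)$ is arbitrary, $JT=0$. ∎

**Theorem 2.5.2.** *For every discrete $\Gamma$ with $\Omega\ne\varnothing$,*
$$L^2_\Omega=L^2_{ds}\oplus L^2_U .$$
*Each $K$-type occurs in only finitely many classes of irreducible subrepresentations of this space.*

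*Proof.* By Proposition 2.5.1 and Lemma 2.4.3, almost every $\pi$ lies in the discrete series or in a fixed countable set with real $\lambda$. So $L^2_\Omega$ is a discrete sum. At an atom $\pi$ outside the discrete series, $c_{T_\xi,v}$ is a multiple of $\xi\otimes[v]\in L^2$. Hence $T_\xi\in U^d_\Lambda(\sigma_\lambda,\phi)$. This proves the inclusion "$\subset$". The finiteness statement follows from (R2) and Lemma 2.4.3.

Let $T\in U^d_\Lambda(\sigma_\lambda,\phi)$ and let $v$ be $K$-finite. Then $c_{T,v}$ is Schwartz along $\Omega$. Its constant term vanishes, by Lemma 2.4.1 (3) if $\lambda>0$ and by Lemma 2.2.1 if $\lambda=0$. So $L^2_U\subset L^2_\Omega$.

Finally, let $u$ be a $K$-finite vector of a discrete series subrepresentation of $L^2$. It is the matrix coefficient of a distribution vector and a $K$-finite vector. As in [Be, §2.8.1], convolve $u$ on the left with a Dirac sequence on $G$. By (R2), the resulting functions $u_j$ are cusp forms on $G$, so $\int_G(u_j,R^*\psi)\,dg=0$. They converge to $u$ in $L^2$ over every $U\in\mathcal U_\Gamma$. Hence $u\in L^2_\Omega$. ∎

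## 3 The geometrically finite case

From now on, $\Gamma$ is torsion-free and geometrically finite.

### 3.1 The Schwartz space and the space of cusp forms

We recall the geometry of the cusps from [Bo] and [Be, §§3.2–3.6], and we give a criterion for a function to be Schwartz.

When studying a cusp $Q$, we conjugate so that $Q=P$ and $\Gamma_Q=\Gamma\cap Q\subset NM$. This replaces $K$ by a conjugate, which is harmless because the estimates at the cusps do not use $K$-finiteness. Write $\gamma=n_\gamma m_\gamma$ for $\gamma\in\Gamma_Q$.

The group $\Gamma_Q$ is virtually nilpotent. It is a cocompact lattice in $N_\Gamma M_\Gamma$, where $N_\Gamma\subset N$ is a connected subgroup and $M_\Gamma=\overline{\{m_\gamma\}}$ normalises $N_\Gamma$. It acts isometrically on $N$. Put
$$\nu=\dim\operatorname{pr}_{\mathfrak n_1}(\mathfrak n_\Gamma)+2\dim(\mathfrak n_\Gamma\cap\mathfrak n_2),\qquad r(na_hk)=h+d(n,N_\Gamma),\qquad C_s=\{r\ge s\}.$$
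Then $\nu\le2\rho$, with equality exactly for cusps of full rank. A right translation by an element of a compact set changes $h$ and $r$ by bounded factors.

For large $s$, the set $\Gamma_Q\backslash C_s$ embeds into $\Gamma\backslash G$. There are finitely many cusps, and the complement of their sets $C_s$ lies over a relatively compact subset of $\Gamma\backslash(X\cup\Omega)$. The set $\Lambda\cap N$ is at bounded distance from $N_\Gamma$.

A ball of large radius $t$ in $N_\Gamma$ has volume $\asymp t^\nu$, so $\#\{\gamma\in\Gamma_Q\mid|n_\gamma|\le t\}\asymp t^\nu$. Any ball of radius $t\geq1$ in $N$ therefore contains $O(t^\nu)$ of the points $n_\gamma$. A dyadic decomposition gives
$$\sum_{\gamma\in\Gamma_Q}\big(h+d(n,n_\gamma)\big)^{-b}\le C\,r^{\nu-b}\qquad(b>\nu,\ r\ge1).\tag{3.1}$$

The generalised Siegel sets of [Be] are built on a set $S\subset N$ with $\Gamma_Q\cdot S=N$. On this set, $1+|n|\asymp1+d(n,N_\Gamma)$ [Be, §3.6.5]. By (2.1), the definition of [Be, §3.6.1] reads as follows.

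**Definition 3.1.1.** The space $\mathscr C$ consists of the $f\in C^\infty(\Gamma\backslash G,\phi)$ which are Schwartz along $\Omega$ and satisfy, at every cusp and for some large $s$,
$$\sup_{na_hk\in C_s,\ n\in S}h^{-\rho}r^{2\rho-\nu}\big(1+\log(r^2/h)\big)^l\,|L_ZR_Yf|<\infty\tag{3.2}$$
for all $l\ge0$, $Z\in\mathcal U(\mathfrak n)$ and $Y\in\mathcal U(\mathfrak g)$. For $\mathscr C_{weak}$ we only require $Y_1=1$ in (2.4) and $Z=1$ in (3.2). Up to a positive factor,
$$f^Q(g)=\int_{\Gamma_Q\backslash NM_\Gamma}p_Qf(nmg)\,dn\,dm .$$
The subspaces ${}^\circ\mathscr C$ and ${}^\circ\mathscr C_{weak}$ are defined by $f^\Omega=0$ and $f^Q=0$ for all cusps $Q$.

All four spaces lie in $L^2$ and are stable under the $R_Y$. For $Z=1$, the supremum in (3.2) may be taken over all of $C_s$. So ${}^\circ\mathscr C_{weak}$ is stable under the $K$-isotypic projections. For $f\in\mathscr C_{weak}$, the integral $f^Q$ converges absolutely and $f^Q(na_hk)=o(h^\rho)$ as $h\to\infty$ [Be, §3.6.2].

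Applying Lemma 2.2.1 to $P$ and its $K$-conjugates, we obtain:

> **(T)** If the $K$-finite vectors of an irreducible tempered subrepresentation of $L^2$ lie in $\mathscr C$, then they lie in ${}^\circ\mathscr C$.

**Lemma 3.1.2.** *Let $\varepsilon>0$. Each of the following hypotheses is assumed for all homogeneous $Z\in\mathcal U(\mathfrak n)$ and all $Y\in\mathcal U(\mathfrak g)$.*

1. *If $D_ZR_Yf=O(h^{\rho+\varepsilon})$ near $b\in\Omega\cap N$, then (2.4) holds near $b$.*
2. *If $D_ZR_Yf=O(h^{\rho+\varepsilon}r^{\nu-2\rho-2\varepsilon-\deg Z})$ on $C_s$, then (3.2) holds.*

*Proof.* At the point $g=na_hk$, the operator $L_{Y_1}$ equals $R_{\operatorname{Ad}(g^{-1})Y_1^t}$, where $t$ is the principal anti-automorphism. Expand $\operatorname{Ad}(n^{-1})Y_1^t$ in $\mathcal U(\mathfrak n)\,\mathcal U(\mathfrak m\oplus\mathfrak a\oplus\bar{\mathfrak n})$. The first factors give operators $D_Z$. The second factors stay bounded under $\operatorname{Ad}(k^{-1}a_h^{-1})$ for $h\le1$. This proves (1).

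If $Y_1\in\mathcal U(\mathfrak n)$, only the $D_Z$ occur, with coefficients $O((1+|n|)^{\deg Z})$. For $n\in S$ these are $O(r^{\deg Z})$. So the expression in (3.2) is $O((h/r^2)^\varepsilon(1+\log(r^2/h))^l)$, which is bounded. ∎

### 3.2 Resolvents of convolution operators

We show that resolvents outside the tempered spectrum produce Schwartz functions.

Let $\alpha\in C_c^\infty(G)$ satisfy $\alpha(y^{-1})=\overline{\alpha(y)}$, and put $R(\alpha)f(g)=\int f(gy)\alpha(y)\,dy$. Let $\Sigma\subset\mathbb R$ be the spectrum of $R(\alpha)$ on $L^2(G)$, together with $0$. Let $z\in\mathbb C\smallsetminus\Sigma$. All constants below are uniform for $z$ in compact subsets of $\mathbb C\smallsetminus\Sigma$.

**Lemma 3.2.1.** *There are $\varepsilon>0$ and $\beta_j\in C_c^\infty(G)$ with*
$$\sum_j|L_{Y_1}R_{Y_2}\beta_j(g)|=O(\|g\|^{-\rho-\varepsilon})\qquad(Y_1,Y_2\in\mathcal U(\mathfrak g))$$
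*and the following property. In every unitary representation weakly contained in $L^2(G)$,*
$$(z-R(\alpha))^{-1}=z^{-1}+z^{-2}R(\alpha)+\sum_jR(\beta_j),$$
*with convergence in operator norm.*

*Proof.* Choose $B>\max_{t\in\Sigma}|z-t|^2$ and put
$$p_j(t)=z^{-2}B^{-1}(\bar z-t)\big(1-(z-t)(\bar z-t)/B\big)^j .$$
On $\Sigma$ we have $(z-t)^{-1}=z^{-1}+z^{-2}t+\sum_jt^2p_j(t)$ and $|p_j|\le Ce^{-cj}$. Let $\beta_j=\alpha*p_j(\alpha)*\alpha$, where $p_j$ is evaluated in the convolution algebra. This gives the operator identity.

Derivatives of $\beta_j$ fall on the outer factors, so $\|L_{Y_1}R_{Y_2}\beta_j\|_2=O(e^{-cj})$. Sobolev's inequality in Cartan coordinates gives $L_{Y_1}R_{Y_2}\beta_j(g)=O(e^{-cj}\|g\|^{-\rho})$. Finally, $\beta_j(g)=0$ unless $\log\|g\|\le C(j+1)$. Summing over $j$ proves the estimate. ∎

Put $\beta=\sum_j\beta_j$ and $F(y)=\beta(y^{-1})$. Then $R(\beta)$ has the integral kernel $F(g'^{-1}g)$.

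**Lemma 3.2.2.** *Let $g=na_hk$, $g'=n'a_{h'}k'$ and $\varrho=h+h'+d(n,n')$. Then, with derivatives taken in $g$,*
$$|D_ZR_YF(g'^{-1}g)|\le C\,(hh'/\varrho^2)^{\rho+\varepsilon}\,\varrho^{-\deg Z}.$$

*Proof.* We may absorb $Y$, $k$ and $k'$ into $F$. It remains to differentiate $F(a_{h'}^{-1}xa_h)$ in $x=n'^{-1}n$. The argument of $F$ is unchanged by $(x,h,h')\mapsto(x^t,th,th')$, so we may assume $\varrho=1$. Then $\|a_{h'}^{-1}xa_h\|\asymp1/(hh')$ by (2.1). It therefore suffices to write $D_Z$ as a bounded combination of left and right derivatives of $F$.

If $h\ge\frac13$, use right derivatives. If $h'\ge\frac13$, use left derivatives. Otherwise $\frac13\le|x|\le1$, and (2.2) gives
$$a_{h'}^{-1}xa_h=\big(a_{h'}^{-1}\bar n(x)a_{h'}\,m(x)\,a_{q_0(x)}\big)\;a_{hh'}^{-1}\;\big(n(x)^hw^{-1}\big).$$
The two outer factors are bounded together with all their $x$-derivatives, uniformly for $h,h'\le1$. ∎

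**Proposition 3.2.3.** *Let $z\notin\Sigma$.*

1. *Let $u\in L^2$ and $(z-R(\alpha))u=f\in C_c^\infty(\Gamma\backslash G,\phi)$. Then $u\in\mathscr C$, and each Schwartz seminorm of $u$ is at most $C_f(1+\|u\|)$.*
2. *The point $z$ is not in the essential spectrum of $R(\alpha)$ on $L^2$.*

*Proof.* Let $u\in L^2$ and $f=(z-R(\alpha))u$. Let $b$ be a cusp or an ordinary point, with stabiliser $\Gamma_b$. If $b$ is ordinary, then $\Gamma_b$ is trivial. In that case we arrange $b=e\in N$ and put $r=(h+|n|)^{-1}$ and $C_s=\{r\geq s\}$.

In both cases, take $s$ large and let $\chi$ be the indicator function of $C_s$. We regard $\chi u$ as an element of $L^2(\Gamma_b\backslash G,\phi)$. There,
$$(z-R(\alpha))(\chi u)=\chi f+u_0,\qquad u_0=\chi R(\alpha)u-R(\alpha)(\chi u).$$
The function $u_0$ is supported in $\{c^{-1}s\le r\le cs\}$, with $c$ depending only on $\alpha$, and $\|u_0\|\le C\|u\|$.

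Since $\Gamma_b$ is amenable, $L^2(\Gamma_b\backslash G,\phi)$ is weakly contained in $L^2(G)$. For $s'$ much larger than $s$, Lemma 3.2.1 yields
$$u=(z-R(\alpha))^{-1}(\chi f)+R(\beta)u_0\qquad\text{on }C_{s'}.\tag{3.3}$$

The support of $u_0$ has a fundamental domain $\Delta$ for $\Gamma_b$ on which $n'$ and $h'$ are bounded. By (2.1) and the Cauchy–Schwarz inequality,
$$\int_\Delta|u_0(g')|\,h'^{\,\rho+\varepsilon}\,dg'\le C\|u\|.$$
Let $g\in C_{s'}$ and $g'\in\gamma\Delta$. In the ordinary case $\varrho\asymp1$, and in the cusp case $\varrho\asymp h+d(n,n_\gamma)$. By Lemma 3.2.2 and (3.1), $R(\beta)u_0$ satisfies the corresponding hypothesis of Lemma 3.1.2 on $C_{s'}$, with constants $O(\|u\|)$.

(1) Choose $s$ so large that $\chi f=0$. Then (3.3) gives the Schwartz estimates near $b$. On compact sets, use $u=z^{-1}(f+R(\alpha)u)$. Each seminorm is controlled by finitely many such pieces.

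(2) Let $u_j$ be a bounded sequence which converges weakly to $0$, with $f_j=(z-R(\alpha))u_j\to0$ in norm. On $C_{s'}$, the first term of (3.3) tends to $0$ in norm. The second term tends to $0$ pointwise and has a fixed majorant in $L^2(\Gamma_b\backslash C_{s'})$. On compact sets, $u_j=z^{-1}(f_j+R(\alpha)u_j)$ also tends to $0$ in norm. Finitely many of these sets cover $\Gamma\backslash G$, so $\|u_j\|\to0$. Weyl's criterion gives the assertion. ∎

### 3.3 The contribution of the discrete series representations

Discrete series representations need not be isolated in the unitary dual. We therefore control the nontempered spectrum first; compare [Li], [BP] and [KKS].

**Proposition 3.3.1.** *Let $\sigma\in\hat M$ and $\epsilon>0$. The part of $L^2$ over the representations $\pi_{\sigma,\lambda}$ with $\lambda\ge\epsilon$ is a finite sum of irreducible representations. Its $K$-finite vectors lie in $\mathscr C$.*

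*Proof.* By (R1), the set of $\lambda\ge\epsilon$ for which $\pi_{\sigma,\lambda}$ is unitary is compact. So it suffices to work near one of its points $\lambda_0$.

By (R4), there is a bi-$K$-finite $\alpha=\alpha_0^**\alpha_0$, with $\alpha_0\in C_c^\infty(G)$, such that $\|\pi_{\sigma,\lambda_0}(\alpha)\|>\max\Sigma$. For unitary $\pi_{\sigma,\lambda}$, the norm $\|\pi_{\sigma,\lambda}(\alpha)\|$ is the supremum of $|B_\lambda(\alpha\cdot v,v)/B_\lambda(v,v)|$. So it is lower semicontinuous in $\lambda$. Hence, for some $\delta>0$, the positive finite-rank operator $\pi_{\sigma,\lambda}(\alpha)$ has an eigenvalue above $\max\Sigma+\delta$ for all unitary parameters $\lambda$ near $\lambda_0$.

By Proposition 3.2.3 (2), the spectral subspace of $R(\alpha)$ above $\max\Sigma+\delta$ is finite-dimensional. The direct integral over these $\lambda$ is therefore a finite sum. Each summand contains a nonzero $K$-finite eigenvector of $R(\alpha)$ with eigenvalue outside $\Sigma$. This vector is Schwartz by Proposition 3.2.3 (1). Applying $\mathcal U(\mathfrak g)$ gives all the $K$-finite vectors of the summand. ∎

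**Proposition 3.3.2.** *The space ${}^\circ\mathscr C\cap L^2_{ds}$ is dense in $L^2_{ds}$.*

*Proof.* Let $\pi$ be a discrete series representation, with formal degree $d_\pi$ and isotypic component $N_\pi\hat\otimes V_\pi\subset L^2$. Let $v_0$ be a $K$-finite unit vector. The Schwartz function $e_\pi=d_\pi\overline{(\pi(\cdot)v_0,v_0)}$ acts on $V_\pi$ as the projection onto $\mathbb Cv_0$. It acts by zero on every other irreducible tempered representation.

By (R4), there is a self-adjoint bi-$K$-finite $\alpha\in C_c^\infty(G)$ within $\frac18$ of $e_\pi$ in the reduced $C^*$-norm. Then $\pi(\alpha)$ has a simple eigenvalue $z_0>\frac78$, with a $K$-finite eigenvector $v_1$. All its other eigenvalues have modulus at most $\frac18$. So does the spectrum of $\alpha$ in every other irreducible tempered representation. In particular, $\Sigma\subset[-\frac18,\frac18]\cup\{z_0\}$.

The operator $\alpha$ is nonzero on $H^{\tilde\sigma,-\lambda}$ for only finitely many $\sigma$. For each of them it is a matrix of fixed finite size, continuous in $\lambda$, with norm at most $\frac18$ at $\lambda=0$. So there is $\epsilon>0$ such that its eigenvalues have modulus at most $\frac14$ for $0<\lambda<\epsilon$.

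By Proposition 3.3.1, $z_0$ is thus an isolated point of the spectrum of $R(\alpha)$ on $L^2$. Its eigenspace is $(N_\pi\otimes v_1)\oplus E$, with $E$ finite-dimensional and contained in $\mathscr C$. The projection onto this eigenspace is
$$\frac1{2\pi i}\oint(z-R(\alpha))^{-1}\,dz,$$
taken over a small circle around $z_0$. By Proposition 3.2.3 (1), it maps $C_c^\infty(\Gamma\backslash G,\phi)$ into $\mathscr C$.

Subtracting the components in $E$, we find a dense set of $\xi\in N_\pi$ with $\xi\otimes v_1\in\mathscr C$. Applying $\mathcal U(\mathfrak g)$ and (T), we get $\xi\otimes v\in{}^\circ\mathscr C$ for these $\xi$ and all $K$-finite $v$. ∎

### 3.4 The mass of a stable distribution at a cusp

In this section we decide which stable distributions give cusp forms.

Let $T\in U^d_\Lambda(\sigma_\lambda,\phi)$, and let $Q=P$ be a cusp. The group $\Gamma_Q$ acts on $V_\sigma\otimes V_\phi$-valued distributions on $N$. It acts on $N$ by isometries, and on the values by $\tau(\gamma)=\sigma(w^{-1}m_\gamma w)\otimes\phi(\gamma)$. The distribution $T_N(x)=T(xw)$ is invariant, and its support is compact modulo $\Gamma_Q$. A partition of unity gives a compactly supported $T_0$ with
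$$T_N=\sum_{\gamma\in\Gamma_Q}\gamma T_0 .$$

**Definition 3.4.1.** The *mass* $\mu=\mu_Q(T)$ is the orthogonal projection of $\int_NT_0$ onto the $\tau$-invariant vectors.

The mass does not depend on $T_0$: its pairing with an invariant vector $e'$ is the integral of $(T_N,e')$ over $\Gamma_Q\backslash N$. The orthogonal complement of the invariants is spanned by the vectors $\tau(\gamma)e'-e'$, with $e'$ arbitrary. After adding finitely many terms $\gamma(e'\delta_e)-e'\delta_e$ to $T_0$, we may and do assume $\int_NT_0=\mu$.

Put $\iota=1$ if $\mu=0$, and $\iota=0$ otherwise.

**Lemma 3.4.2.**

1. *If $\lambda=0$ and $\mu\ne0$, then $\nu<2\rho$. Moreover, there is a smooth $v$ with $|c_{T,v}(a_h)|\ge c\,h^{\nu-\rho}$ for large $h$, where $c>0$.*
2. *We have $T=\sum_{\gamma\in\Gamma_Q}\gamma T_0$ on all of $\partial X$. For smooth $v$ and large $s$,*
$$\big|D_Z\partial_h^j\big(h^{-\rho-\lambda}c_{T,v}\big)\big|\le C\,\|v\|_{C^l}\;r^{\nu-2\rho-2\lambda-\iota-\deg Z-j}\quad\text{on }C_s,\tag{3.4}$$
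*where $C$ and $l$ depend on $Z$ and $j$ but not on $v$.*

*Proof.* Let $B$ be a compact neighbourhood of $e$ in $G$. For large $h$, the map $a_hB\to\Gamma\backslash G$ has multiplicity $O(h^\nu)$, and its image leaves every compact set. As $c_{T,v}$ is a smooth vector of $L^2$, Sobolev's inequality gives
$$c_{T,v}(a_h)=o(h^{\nu/2})=o(h^\rho)\qquad(h\to\infty).\tag{3.5}$$

(1) Let $v(xw)=\theta(x)e'$, with $0\le\theta\in C_c^\infty(N)$, $\theta(e)>0$ and $\langle\mu,e'\rangle\ne0$. Then
$$c_{T,v}(a_h)=h^{-\rho}\sum_\gamma\int_N\langle\gamma T_0(x),e'\rangle\,\theta(x^{1/h})\,dx .$$
There are $O(h^\nu)$ nonzero terms. Each equals $\langle\mu,e'\rangle\,\theta(n_\gamma^{1/h})+O(1/h)$. Since $\sum_\gamma\theta(n_\gamma^{1/h})\ge c\,h^\nu$, we get the lower bound. Comparison with (3.5) shows that $\nu<2\rho$.

(2) By (1), we always have $2\rho+\lambda+\iota>\nu$. Put
$$\mathcal K(x,h,k)=h^{-\rho-\lambda}v(k^{-1}a_h^{-1}xw).$$
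By (2.2), $\mathcal K$ is smooth up to $h=0$ for $x\ne e$. It is homogeneous:
$$\mathcal K(x^t,th,k)=t^{-2\rho-2\lambda}\,\mathcal K(x,h,k).$$
Furthermore,
$$h^{-\rho-\lambda}c_{\gamma T_0,v}(na_hk)=\int_N\langle\gamma T_0(x),\mathcal K(n^{-1}x,h,k)\rangle\,dx .$$

The distributions $\gamma T_0$ are supported at bounded distance from $n_\gamma$, and they are uniformly bounded with respect to left-invariant derivatives. Each derivative of $\mathcal K$ in $n$, $x$ or $h$ lowers the degree of homogeneity by its own weight. If $\mu=0$, we may subtract the value of $\mathcal K$ at $x=n_\gamma$, which gains one more degree. On $C_s$, the derivative $D_Z\partial_h^j$ of the last integral is therefore at most
$$C\,\|v\|_{C^l}\,\big(h+d(n,n_\gamma)\big)^{-2\rho-2\lambda-\iota-\deg Z-j}.$$
Taking $n=e$ and a fixed large $h$, we see from (3.1) that $T'=\sum_\gamma\gamma T_0$ converges as a distribution on $\partial X$. By (3.1) again, $T'$ satisfies (3.4). In particular, $c_{T',v}(a_h)=o(h^\rho)$.

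The difference $T-T'$ is supported at $\infty$. Hence $c_{T-T',v}(a_h)$ is $h^{\rho+\lambda}$ times a polynomial in $h$. By (3.5), this polynomial is zero for every $v$. Setting $h=1$ gives $T=T'$. ∎

**Proposition 3.4.3.** *Let $T\in U^d_\Lambda(\sigma_\lambda,\phi)$. The following are equivalent:*

1. *$T$ satisfies (1.2) at every cusp;*
2. *$c_{T,v}\in{}^\circ\mathscr C$ for all $K$-finite $v$;*
3. *$c_{T,v}\in{}^\circ\mathscr C_{weak}$ for all $K$-finite $v$.*

*If $\lambda>0$, then $c_{T,v}\in\mathscr C$ and $c^\Omega_{T,v}=0$ whether or not these conditions hold.*

*Proof.* By Lemma 2.4.1, $c_{T,v}$ is Schwartz along $\Omega$. Right derivatives are handled throughout by replacing $v$ with $Yv$.

*Case $\lambda>0$.* By (3.4) and Lemma 3.1.2 with $\varepsilon=\lambda$, we have $c_{T,v}\in\mathscr C$. By Lemma 2.4.1 (3), $c_{T,v}^\Omega=0$. Unfolding $T=\sum\gamma T_0$, we obtain
$$c_{T,v}^Q(g)=\int_{M_\Gamma}\int_Np_Q\,c_{T_0,v}(nmg)\,dn\,dm=\int_{M_\Gamma}\langle p_Q\mu,Jv(g^{-1}m^{-1})\rangle\,dm .$$
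The vector $p_Q\mu$ is fixed by all $\sigma(w^{-1}m_\gamma w)$, hence by $\sigma(w^{-1}M_\Gamma w)$. So
$$c_{T,v}^Q(g)=\langle p_Q\mu,Jv(g^{-1})\rangle .$$
By density of the $K$-finite vectors, $Jv(e)$ takes all values in $V_{\tilde\sigma}$. The three conditions are therefore equivalent.

*Case $\lambda=0$.* Suppose that $\mu=0$ at a cusp, and put $\Theta=h^{-\rho}c_{T,v}$. We claim that, for large $s$,
$$|D_Z\Theta|\le C\,h\,r^{\nu-2\rho-2-\deg Z}\qquad\text{on }C_{2s}.$$
If $h\ge d(n,N_\Gamma)$, then $h\asymp r$, and this is (3.4) with $j=0$. Otherwise $d(n,N_\Gamma)\ge s$, so $n\in\Omega$. Since $JT=0$, Lemma 2.4.1 (1) shows that $D_Z\Theta$ vanishes at $h=0$. The claim follows by integrating (3.4) with $j=1$.

So Lemma 3.1.2 applies with $\varepsilon=1$. If all masses vanish, then $c_{T,v}\in\mathscr C$, and $c_{T,v}\in{}^\circ\mathscr C$ by (T). Thus (1) implies (2), and (2) clearly implies (3).

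Now suppose $\mu\ne0$ at some cusp. Approximate the vector of Lemma 3.4.2 (1) in $C^l$ by a $K$-finite vector $v$. By (3.4), we still have $|c_{T,v}(a_h)|\ge c'h^{\nu-\rho}$ for large $h$, with $c'>0$. This violates (3.2) with $Z=1$, $Y=1$ and $l=1$. So (3) implies (1). ∎

### 3.5 The main theorem

Let ${}^\circ L^2_U$ be the closed span of the $c_{T,v}$, where $v$ is $K$-finite and $T\in U^d_\Lambda(\sigma_\lambda,\phi)$ satisfies (1.2) at every cusp.

**Theorem 3.5.1.** *Let $\Gamma$ be torsion-free and geometrically finite, with $\Omega\ne\varnothing$. Then*
$$\overline{{}^\circ\mathscr C}=\overline{{}^\circ\mathscr C_{weak}}=L^2_{ds}\oplus{}^\circ L^2_U .$$

*Remark.* In each $U^d_\Lambda(\sigma_\lambda,\phi)$, a cusp imposes at most $\dim V_\sigma\cdot\dim V_\phi$ linear conditions. If $\Gamma$ is convex-cocompact, then ${}^\circ L^2_U=L^2_U$. So (1.1) also holds for $X=\mathbb OH^2$, for every critical exponent.

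*Proof.* By Propositions 3.3.2 and 3.4.3,
$$L^2_{ds}\oplus{}^\circ L^2_U\subset\overline{{}^\circ\mathscr C}\subset\overline{{}^\circ\mathscr C_{weak}}.$$
It remains to show that every $f\in{}^\circ\mathscr C_{weak}$ of a single $K$-type $\tau$ lies in the first space.

We have $f\in L^2_\Omega$ by (2.5). By Theorem 2.5.2, $f$ is a finite sum $\sum_{i,j}\xi_{ij}\otimes v_{ij}$. Here the $\pi_i$ are inequivalent irreducible representations, $(v_{ij})_j$ is a basis of $V_{\pi_i}(\tau)$, and $\xi_{ij}\in N_{\pi_i}$.

Fix $i$, $j$ and a $K$-finite $v\in V_{\pi_i}$. By Jacobson's density theorem, some $Y\in\mathcal U(\mathfrak g)$ sends $v_{ij}$ to $v$ and annihilates all the other basis vectors. Hence $\xi_{ij}\otimes v=R_Yf\in{}^\circ\mathscr C_{weak}$.

If $\pi_i$ is in the discrete series, this summand lies in $L^2_{ds}$. Otherwise $T_{\xi_{ij}}$ belongs to some $U^d_\Lambda(\sigma_\lambda,\phi)$, by the proof of Theorem 2.5.2. It satisfies condition (3) of Proposition 3.4.3, hence (1.2). So the summand lies in ${}^\circ L^2_U$. ∎

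### 3.6 Relation between the constant term along $\Omega$ and the one along a smaller rank cusp

We show that the first constant term does not control the second. The example is an invariant current on the limit set; see [Lo] for such currents in general.

**Proposition 3.6.1.** *Let $n\ge4$, $G=\mathrm{SO}(1,n)^0$ and $\phi=1$. Let $\Gamma$ be a torsion-free non-cocompact lattice in $G'=\mathrm{SO}(1,n-1)^0$. All cusps of $\Gamma\backslash X$ have smaller rank. For each cusp $Q$ there is $f\in\mathscr C$ with $f^\Omega=0$ and $f^Q\ne0$. Moreover, ${}^\circ L^2_U\ne L^2_U$.*

*Remark.* This contradicts the theorem in [Be, §3.7.8]. In the proof given there, the convolution identity satisfied by $f^Q$ is applied to the product of $f^Q$ with a cut-off function, which need not satisfy it. Nothing from [Be, §3.7] is used in this paper.

*Proof.* The limit set is a round $(n-2)$-sphere, and the cusps have rank $n-2$. Let $B$ be one of the two balls forming $\Omega$, and let $T=d1_B$. This current is $G'$-invariant and supported in $\Lambda$. It belongs to $H^{\sigma,\lambda}_{-\infty}$, where $\sigma$ is the standard representation of $\mathrm{SO}(n-1)$ and $\lambda=\rho-1=\frac{n-3}2>0$.

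In a chart $x\mapsto gxwP$, the distribution $T$ is the Euclidean gradient of $1_B$. If $gP\in\Omega$, then $1_B$ is constant near infinity in this chart. So $JT(g)=0$.

Let $y_t$ be the translation by $t$ along a geodesic perpendicular to the hyperplane stabilised by $G'$. Then $G=G'\{y_t\}K$, and the Haar measure has density $\cosh^{n-1}t$. The endpoints of this geodesic lie in $\Omega$. By (2.7) and $JT=0$,
$$c_{T,v}(g'y_tk)=O\big(e^{-(\rho+\lambda+1)|t|}\big)=O\big(e^{-(n-1)|t|}\big)\qquad(g'\in G').$$
Since $\Gamma\backslash G'$ has finite volume, $T\in U^d_\Lambda(\sigma_\lambda,1)$.

At a cusp $Q$, the ball $B$ is a half-space $\{x_1>0\}$ and $N_\Gamma=\{x_1=0\}$. So $T_N$ is $\delta(x_1)$ times a fixed nonzero vector. The mass $\mu_Q(T)$ is this vector times $\operatorname{vol}(\Gamma_Q\backslash N_\Gamma)$, hence nonzero. By Proposition 3.4.3 and its proof, $f=c_{T,v}$ has the required properties for a suitable $K$-finite $v$.

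By Proposition 3.3.1, the $\pi_{\sigma,\lambda}$-isotypic component of $L^2$ has finite multiplicity. Its intersection with ${}^\circ L^2_U$ is generated by distributions whose masses all vanish. So $f\in L^2_U\smallsetminus{}^\circ L^2_U$. ∎
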